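\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasi-normal modes and analyticity of black hole horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The de Sitter-Schwarzschild black hole has about $R^3$ quasi-normal modes of modulus at most $R$. The known proof uses analyticity of the metric, and we show that analyticity is necessary. We consider massless Dirac fields and scalar fields outside a smooth, static, spherically symmetric black hole with non-degenerate event and cosmological horizons. The number of quasi-normal modes is $\cO(R^3)$ if and only if the metric is real analytic at both horizons. A cubic bound in an arbitrarily thin sector below the real axis already forces the holomorphic extension used in complex scaling, and a polynomial bound forces the Taylor series at the horizons to be Gevrey.

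Every such black hole also has at least $cR^3$ modes in every sector below the real axis. The same results hold for the Laplacian on asymptotically hyperbolic warped products, where they give a converse to a theorem of J\'ez\'equel.
\end{abstract}

\section{Introduction}

A perturbed black hole rings down at a discrete set of complex frequencies, its quasi-normal modes (QNM); see \cite{KS} for the physics. Mathematically they are resonances, that is, poles of a meromorphically continued resolvent.

S\'a Barreto and Zworski \cite{SZ} showed that, in strips below the real axis, the resonances of the de Sitter-Schwarzschild black hole are close to a lattice. Iantchenko \cite{Ia} treated massless Dirac fields on the de Sitter-Reissner-Nordstr\"om background and obtained complete asymptotic expansions. Both papers use complex scaling. They therefore need the potential to extend holomorphically to a cone around the real axis of the Regge-Wheeler coordinate.

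More recently the resonances have been counted beyond strips. Let $N(R)$ be their number in the disc of radius $R$. J\'ez\'equel \cite{Je} proved that $N(R)=\cO(R^3)$ for de Sitter-Schwarzschild. He also proved the corresponding bound for even asymptotically hyperbolic manifolds with real analytic ends; a class of warped product ends had been treated in \cite{BP}. Hitrik and Zworski \cite{HZ} showed that the power $3$ is attained in a small sector, and Stucker \cite{St} completed their asymptotic formula in the Schwarzschild case. In the physics literature, Jaramillo et al.\ \cite{JW} proposed a cubic Weyl law for general black holes, with numerical evidence that the power survives perturbations of high wave number. Individual overtones, on the other hand, are very sensitive to perturbations \cite{No,JMS}, and deeper modes depend on more derivatives at the horizon \cite{Wa}.

This leaves the question whether analyticity is only a tool in the proofs or a real condition for the cubic law. Here we answer it for spherically symmetric black holes. \emph{The bound $N(R)=\cO(R^3)$ holds if and only if the metric is real analytic at the horizons.} We also show that $N(R)\geq cR^3$ always holds. Thus the black holes with analytic horizons are exactly those with the slowest possible growth.

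These statements concern every smooth metric in the class. In this they differ from the lower bounds known to us, which concern explicit metrics \cite{HZ}, exactly hyperbolic ends \cite{GZ}, or generic compactly supported perturbations \cite{BCHP}. The closest precedents are one-dimensional. Zworski \cite{Zw} showed that the density of resonances gives the length of the convex hull of the support of a potential, and Froese \cite{Fr} related it to the decay of super-exponential tails. We know of no earlier result that deduces analyticity from a count of resonances.

The difficulty is that for a smooth metric the Jost functions obey no a priori growth bound, and an entire function can be huge without having any zeros. One spherical harmonic at a time, the count of resonances therefore gives no control. We use all harmonics together, through two facts. First, the uncontrolled part of a Jost solution is a polynomial of degree $\cO(R)$ in the angular momentum $n$. The logarithm of its size thus changes only by $\cO(R\log L)$ when $n$ is multiplied by $L$. Second, in the upper half-plane the Jost function approaches an explicit model like a negative power of $L$. If there are few zeros, the three circles theorem carries this closeness into the lower half-plane. The power beats the logarithm, and the resulting inequality improves itself to a sharp bound.

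This kind of self-improvement goes back to Borel's growth lemma in value distribution theory \cite{Ha}. Complex angular momenta were used for these black holes by Daud\'e and Nicoleau \cite{DN}. Our final step is a form of the Marchenko equation \cite{Ma}.

\section{Definitions and main results}

Let $0<r_-<r_+$. Let $F\in C^\infty([r_-,r_+])$ be positive in the interior, with $F(r_\pm)=0$ and $\kappa_\pm:=|F'(r_\pm)|/2>0$. We consider the metric
\[
F\,dt^2-F^{-1}dr^2-r^2d\omega^2,\qquad r_-<r<r_+,\quad\omega\in\mathbb S^2 .
\]
The de Sitter-Reissner-Nordstr\"om black hole has $F=1-2M/r+Q^2/r^2-\Lambda r^2/3$. Define $x\in\R$ by $dx/dr=1/F$, and put $\alpha=\sqrt F/r$ and $D_x=-i\partial_x$. Separation of variables (see \cite{Ia,SZ}) reduces the massless Dirac equation and the Klein-Gordon equation of mass $m_0\geq0$ to the operators
\begin{align}
&\sigma_3D_x-n\alpha\sigma_1,&&n=1,2,\dots,&&\text{multiplicity }2n,\label{Dirac}\\
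&D_x^2+l(l+1)\alpha^2+F\,(F'(r)/r+m_0^2),&&l=0,1,\dots,&&\text{multiplicity }2l+1.\label{KG}
\end{align}
Here $\sigma_1,\sigma_3$ are Pauli matrices. The spectral parameter is $\lambda$ in \eqref{Dirac} and $\lambda^2$ in \eqref{KG}. The resolvent kernels continue meromorphically from $\Im\lambda>0$ to $\C$, and their poles are the \emph{resonances}. We count a pole with its order times the multiplicity of the harmonic. Let $N(R)$ be the number of resonances with $0<|\lambda|\leq R$. For $0<\theta<\pi/2$, let $N_\theta(R)$ be the number of these with $-\theta<\arg\lambda<0$.

We call a function \emph{analytic at} an end point of an interval if it equals a convergent power series on a one-sided neighbourhood of that point.

\begin{theorem}[black holes]\label{ThBH}
The following holds for each of the families \eqref{Dirac} and \eqref{KG}.
\begin{enumerate}
\item[(i)] $N(R)=\cO(R^3)$ if and only if $F$ is analytic at both $r_-$ and $r_+$.
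\item[(ii)] If $N_\theta(R)=\cO(R^3)$ for some $\theta$, then $F$ is real analytic on $(r_-,r_-+\delta)$ and on $(r_+-\delta,r_+)$ for some $\delta>0$.
\item[(iii)] If $N(R)=\cO(R^p)$ with $p\geq3$, then $|F^{(j)}(r_\pm)|\leq C^{j+1}(j!)^{p-2}$ for all $j$.
\item[(iv)] For every $\theta$ there is $c>0$ such that $N_\theta(R)\geq cR^3$ for all large $R$.
\end{enumerate}
\end{theorem}

We deduce this from a result on the family of Schr\"odinger operators
\begin{equation}\label{Pn}
P_n=D_x^2+V,\qquad V=n^2\alpha^2+\eps n\alpha'+W .
\end{equation}
Here $\eps\in\{0,1,-1\}$ is fixed, and $W=0$ if $\eps\neq0$. We assume:
\begin{itemize}
\item[(H1)] $\alpha>0$ and $W$ are smooth real functions on $\R$. For $x\leq0$,
\[
\alpha(x)=yA(y^2),\qquad W(x)=y^2B(y^2),\qquad y=e^{\kappa_-x},
\]
with $\kappa_->0$, $A,B\in C^\infty([0,1])$ and $A(0)>0$. The functions $\alpha(-x)$, $W(-x)$ have the same form, with $\kappa_+>0$ and another pair $A,B$.
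\item[(H2)] $n$ runs through a sequence $\cN\subset[0,\infty)$, repetitions allowed, with $\#\{n\in\cN:n\leq t\}=c_\cN t^d+\cO(t^{d-1})$, where $c_\cN>0$ and $d\geq1$.
\end{itemize}
We define $N$ and $N_\theta$ as before, summing over $\cN$.

\begin{theorem}\label{ThP}
Assume (H1) and (H2).
\begin{enumerate}
\item[(i)] $N(R)=\cO(R^{d+1})$ if and only if, at both ends, $A$ and $B$ are analytic at $0$.
\item[(ii)] If $N_\theta(R)=\cO(R^{d+1})$ for some $\theta$, then $\alpha^2$ and $W$ extend holomorphically to cones $\{\pm\Re x>C,\ |\Im x|<c|\Re x|\}$, where they are $\cO(e^{-c|x|})$.
\item[(iii)] If $\beta_j$ is the Taylor coefficient of order $j$ at $0$ of $A^2$ or of $B$, at either end, then
\[
|\beta_j|^{1/(j+1)}\leq C\sup_{1\leq R\leq C(j+1)}\Bigl(1+\frac{N(R)}{R^{d+1}}\Bigr)^{2/d}.
\]
\item[(iv)] For every $\theta$ there is $c>0$ such that $N_\theta(R)\geq cR^{d+1}$ for all large $R$.
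\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.} Nothing is assumed about the photon sphere, and $F$ need not be analytic away from the horizons. On the other hand, multiply the de Sitter-Reissner-Nordstr\"om function $F$ by $1+\delta e^{-1/(r-r_-)}$, with $\delta>0$ arbitrarily small. The new function is analytic on $(r_-,r_+]$ and has the same Taylor series at $r_-$, yet $\limsup N(R)/R^3=\infty$. Part (ii) of Theorem \ref{ThP} shows that the holomorphic extension used in \cite{SZ,Ia} is necessary, near the ends, for the cubic law in a sector.

\medskip\noindent{\bf Remark 2} (asymptotically hyperbolic manifolds). Let $(\Sigma,g_\Sigma)$ be a closed Riemannian manifold of dimension $d$, and let $\alpha$ satisfy (H1) with $\kappa_\pm=1$. Then $dx^2+\alpha^{-2}g_\Sigma$ is an even asymptotically hyperbolic metric on $\R\times\Sigma$. Its Laplacian minus $d^2/4$ is unitarily equivalent to $\bigoplus P_n$, with $\eps=0$ and $W=\alpha^{d/2}(\alpha^{-d/2})''-d^2/4$. Here $n^2$ runs through the Laplace eigenvalues of $\Sigma$, and (H2) is the sharp Weyl law \cite{Ho}. So the bound $\cO(R^{d+1})$ holds if and only if $A$ is analytic at $0$ at both ends. For these manifolds this is a converse to the theorem of \cite{Je}.

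\medskip\noindent{\bf Remark 3.} The sufficiency of analyticity in (i) is a bound of the type proved in \cite{Je}. We include a short proof which covers all our cases. The necessity, and parts (ii)--(iv), are the new results. Our method needs separation of variables, and it gives orders of growth rather than asymptotic formulas.

\medskip
Section \ref{SRed} reduces Theorem \ref{ThBH} to Theorem \ref{ThP} and introduces the Jost solutions. Section \ref{SMain} proves the main estimate, which bounds these solutions by the number of resonances. Section \ref{SReg} derives the regularity statements from it, and Section \ref{SCount} proves the upper bound in (i) and the lower bound (iv).

\section{Reduction to a family of Schr\"odinger operators}\label{SRed}

\subsection{The black hole operators}

Near $r_-$ we have $y^2=(r-r_-)e^{\varphi(r)}$, where $\varphi'=2\kappa_-/F-1/(r-r_-)$ is smooth. So $y^2$ is a smooth coordinate up to the horizon, and (H1) follows. Conversely, $d(1/r)/dx=-\alpha^2$ gives
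\begin{equation}\label{back}
\frac1r=\frac1{r_-}-\frac1{2\kappa_-}\int_0^{y^2}A(s)^2\,ds,\qquad F=r^2y^2A(y^2)^2 .
\end{equation}
Thus $A$ is analytic at $0$ if and only if $F$ is analytic at $r_-$, and then $B$ is analytic too. By \eqref{back}, real analyticity of $\alpha^2$ for large $-x$ passes to $F$. So do Gevrey bounds on the Taylor series of $A^2$, since formal series of a given Gevrey order are stable under algebraic operations, composition and inversion. The same holds at $r_+$.

The family \eqref{KG} has the form \eqref{Pn} with $\eps=0$ and $n^2=l(l+1)$. For \eqref{Dirac} we use the supersymmetric reduction, as in \cite{Ia}. In the variables $(f_1,f_2)=(\psi_2,-i\psi_1)$, the eigenvalue equation for a spinor $\psi$ reads
\begin{equation}\label{sys}
f_1'=-i\lambda f_1+n\alpha f_2,\qquad f_2'=i\lambda f_2+n\alpha f_1 .
\end{equation}
For $\eps=\pm1$, the function $u=f_1+\eps f_2$ solves $P_nu=\lambda^2u$, and $u'=\eps n\alpha u-i\lambda(f_1-\eps f_2)$. For $\lambda\neq0$ the map $(f_1,f_2)\mapsto(u,u')$ is invertible and preserves outgoing solutions. Hence \eqref{Dirac} and $P_n$ have the same non-zero resonances, with the same orders. Both families satisfy (H2) with $d=2$. So Theorem \ref{ThBH} follows from Theorem \ref{ThP}.

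\subsection{Jost solutions}

From now on $n$ may be complex, and a \emph{solution} means a solution of $P_nf=\lambda^2f$. We put
\[
\gamma=-\Im\lambda,\qquad w(f,g)=f'g-fg' .
\]
We work at the left end and write $\kappa=\kappa_-$. The objects at the right end are obtained by the reflection $x\mapsto-x$, which changes $\eps$ into $-\eps$. We add superscripts $\mp$ when both ends occur.

We look for a solution $u=e^{-i\lambda x}Y$, so that $Y''-2i\lambda Y'=VY$. Write $V\sim\sum_{i\geq1}V_iy^i$. There is a formal solution $\sum Y_jy^j$, given by
\begin{equation}\label{rec}
Y_0=1,\qquad j\kappa\,(j\kappa-2i\lambda)\,Y_j=\sum_{l=1}^jV_lY_{j-l}.
\end{equation}
The coefficient $Y_j$ is a polynomial in $n$ of degree at most $j$. For $j\geq1$ it is a rational function of $\lambda$ which vanishes at infinity and has at most simple poles, at the points
\[
k_l=-il\kappa/2,\qquad 1\leq l\leq j.
\]
If $\eps=0$, the series is even in $y$, and only even $l$ occur. If $\eps\neq0$, then $Y=v+\eps z$, where $v$ is even, $z$ is odd, and by \eqref{sys}
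\begin{equation}\label{vz}
v'=n\alpha z,\qquad z'=2i\lambda z+n\alpha v .
\end{equation}
In this case only odd $l$ occur. We call the points $k_l$ of the relevant parity \emph{exceptional}.

The partial sum of order $j$ solves the equation up to $\cO(y^{j+1})$. If $2\gamma<(j+1)\kappa$, the Volterra equation on $(-\infty,x]$ with kernel $(e^{2i\lambda(x-x')}-1)/(2i\lambda)$ removes this error by a unique correction which is $\cO(y^{j+1})$. This defines $Y(x,\lambda,n)$. It is entire in $n$ and meromorphic in $\lambda$, and it has the expansion $\sum Y_jy^j$ locally uniformly in $n$. At $k_j$ the residue of $u$ is a solution which decays at $-\infty$, so
\begin{equation}\label{res}
\operatorname*{Res}_{\lambda=k_j}Y(x,\lambda,n)=c_j(n)\,y^j\,Y(x,-k_j,n),\qquad c_j=\operatorname*{Res}_{\lambda=k_j}Y_j .
\end{equation}

Let $R$ be a large parameter. We remove the poles by setting
\[
Z=\Pi Y,\qquad \Pi(\lambda)=\frac{R^\nu}{\Gamma(\nu)},\qquad \nu=1-\frac{|\eps|}2-\frac{i\lambda}\kappa .
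\]
By Stirling's formula and the reflection formula, $|\Pi|\leq e^{CR}$ for $|\lambda|=\cO(R)$. In the same range $|\Pi|\geq e^{-CR}$ at distance at least $\kappa/8$ from the exceptional points, and $|\Pi'|\geq e^{-CR}$ at these points.

Up to sign, the resolvent kernel is $u^-(\min(x,x'))\,u^+(\max(x,x'))/w(u^-,u^+)$. Hence the resonances are zeros of the entire function
\[
J(\lambda,n)=w(\Pi^-u^-,\Pi^+u^+).
\]
The order of a zero equals the order of the resonance, with one exception. If $k_j$ is exceptional for one end and $c_j(n)=0$, then $Z$ vanishes there identically in $x$, to first order, and $J$ acquires one extra zero. We call such zeros \emph{false}.

For real $n$ we have $V\geq-C$ uniformly. So there are no resonances with $\Im\lambda\geq0$ and $|\lambda|$ large, uniformly in $n$.

\section{Resonances and the growth of Jost solutions}\label{SMain}

Fix a bounded simply connected domain $\Omega$ with $i\in\Omega$ and $0\notin\overline\Omega$. Then $|\lambda|\asymp R$ on $R\Omega$. Constants never depend on $R$, $\lambda$, $n$, or on the parameters $t$ and $\eta$ below. We write
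\[
\|f\|_x=|f(x)|+R^{-1}|f'(x)| .
\]
For $t\geq C_2R$ define $X_\mp=X_\mp(t)$ by
\[
te^{\kappa_-X_-}=te^{-\kappa_+X_+}=C_1R,
\]
and put $X=X_-$. We have $\alpha\asymp e^{-\kappa_\pm|x|}$, $|\alpha'|\leq C\alpha$ and $|W|\leq C\alpha^2$. So we can fix $C_1$ such that
\begin{equation}\label{forb}
|V-n^2\alpha^2|+2n|\alpha'|+|\lambda|^2\leq\tfrac12n^2\alpha^2\quad\text{on }[X_-,X_+],\qquad t/2\leq n\leq t,\quad\lambda\in R\Omega .
\end{equation}
The constant $C_2$ is large; in particular $X_-\leq-1$ and $X_+\geq1$.

\begin{proposition}[main estimate]\label{PMain}
Let $N_\Omega(R)$ be the number of resonances in $R\Omega$, and put
\[
m=1+\frac{N_\Omega(R)}{R^{d+1}},\qquad t_0=C_2R\,m^{1/d}.
\]
For every compact $\Omega'\subset\Omega$ there is $C$ such that, for all $R\geq C$ with $m<\infty$,
\[
\|Z(\cdot,\lambda,n)\|_{X(t_0)}\leq e^{CR},\qquad\lambda\in R\Omega',\quad n\in\C,\quad|n|\leq t_0 .
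\]
The same holds at the right end.
\end{proposition}

\subsection{Elementary estimates}

\begin{lemma}\label{LEl}
\begin{enumerate}
\item[(a)] Let $\lambda\in R\Omega$, $|n|\leq t$ and $x,x'\leq X$. Every solution satisfies $\|f\|_x\leq e^{|\gamma||x-x'|+CR}\|f\|_{x'}$. If $\gamma\leq0$, then $\|Y\|_X\leq e^{CR}$.
\item[(b)] Assume \eqref{forb}. If a solution satisfies $|f'/f+n\alpha|\leq n\alpha/2$ at a point of $[X_-,X_+]$, it does so at all points of this interval further to the left.
\item[(c)] Let $n$ be real, $|\lambda|\asymp R$ and $|\arg\lambda-\pi/2|\leq\pi/8$. Then $\sigma=u'/u$ satisfies $\Re\sigma\geq cR$. If $\widetilde V\geq-C$ is another real potential, exponentially decaying at $-\infty$, then
\[
|\sigma-\widetilde\sigma|(x)\leq\int_{-\infty}^xe^{-cR(x-x')}|V-\widetilde V|\,dx',\qquad
\Bigl|\log\frac{Y}{\widetilde Y}(x)\Bigr|\leq\frac CR\int_{-\infty}^x|V-\widetilde V|\,dx' .
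\]
\item[(d)] Suppose $V$ is holomorphic in $y$ for $|y|\leq4y_0$, and $|V|=\cO(R^2)$ there. Then $Z$ is holomorphic for $|y|<2y_0$, and $\|Z\|_x\leq e^{CR}$ for $y\leq y_0$ and $|\lambda|=\cO(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=g_1+g_2$ and $f'=i\lambda(g_2-g_1)$. Then
\begin{equation}\label{plane}
g_1'=-i\lambda g_1-\frac{V}{2i\lambda}(g_1+g_2),\qquad g_2'=i\lambda g_2+\frac{V}{2i\lambda}(g_1+g_2).
\end{equation}
Since $\int_{-\infty}^X|V|\,dx\leq CR^2$, both claims follow from Gronwall's inequality.

(b) The function $\phi=f'/f+n\alpha$ satisfies $\phi'=2n\alpha\phi-\phi^2+V-n^2\alpha^2-\lambda^2+n\alpha'$. Where $|\phi|=n\alpha/2$, this and \eqref{forb} give $(|\phi|-n\alpha/2)'>0$.

(c) We have $\sigma'=V-\lambda^2-\sigma^2$ and $\sigma(-\infty)=-i\lambda$. Where $\Re\sigma=|\lambda|/2$, we get $\Re\sigma'\geq-C+|\lambda|^2/\sqrt2-|\lambda|^2/4>0$. So $\Re\sigma\geq|\lambda|/2$; in particular $|u|$ increases and $\sigma$ stays finite. Now integrate $(\sigma-\widetilde\sigma)'=-(\sigma+\widetilde\sigma)(\sigma-\widetilde\sigma)+V-\widetilde V$, and use $\log(Y/\widetilde Y)=\int(\sigma-\widetilde\sigma)$.

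(d) We have $|V_l|\leq CR^2(4y_0)^{-l}$. By \eqref{rec}, the numbers $M_j=\max_{l\leq j}|Y_l|(2y_0)^l$ satisfy
\[
M_j\leq M_{j-1}\max\Bigl(1,\frac{CR}j\Bigr)\max\Bigl(1,\frac{CR}{|j-2i\lambda/\kappa|}\Bigr).
\]
If $2i\lambda/\kappa$ has distance at least $1/4$ from the positive integers, the product of these factors is at most $e^{CR}$, because $a^j/j!\leq e^a$. The maximum principle for $Z$ covers the remaining $\lambda$.
\end{proof}

\subsection{Extrapolation in the angular momentum}

By (H2), the interval $[t/2,t]$ contains $\asymp t^d$ terms of $\cN$, and each unit subinterval contains $\cO(t^{d-1})$ of them. We fix $c_0\in(0,1/2]$ such that any half of these terms contains $c_0t$ points at mutual distances at least $1$.

For a solution $f$ put $\mathcal E(f)=\Re(\overline{i\lambda f}\,f')$. If $n$ is real, $\lambda\in R\Omega$ and $\gamma\geq0$, then
\begin{equation}\label{flux}
\mathcal E(f)'=\gamma\bigl(|f'|^2+(V+|\lambda|^2)|f|^2\bigr)\geq0 .
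\end{equation}

\begin{lemma}\label{LEx}
Let $\lambda\in R\Omega$ be non-exceptional, with $\gamma\geq0$. Let $S\subset[0,t]$ consist of at least $c_0t$ points at mutual distances at least $1$. For $n\in S$ let $\rho_n\in\C$ satisfy $\Re(\overline{i\lambda}\rho_n)\leq0$. Then
\[
\sup_{|n|\leq t}\|Z\|_X\leq e^{CR}\Bigl(1+\max_{n\in S}\bigl|Z'(X)-(i\lambda+\rho_n)Z(X)\bigr|\Bigr).
\]
\end{lemma}

\begin{proof}
Since $|\Pi|\leq e^{CR}$, it suffices to prove this with $Y$ in place of $Z$. Define $x_0\leq X$ by $te^{\kappa x_0}=\delta(1+\gamma)$, where $\delta$ is a small constant. Then $\gamma(X-x_0)\leq CR$. By Lemma \ref{LEl}(a), passing between $x_0$ and $X$ costs a factor $e^{CR}$.

\emph{Step 1: the incoming solution.} Put $b(x)=Y(x,-\lambda,n)$ and $\beta=b'/b$. Then $\beta'=-2i\lambda\beta-\beta^2+V$, that is,
\[
\beta(x')=\int_{-\infty}^{x'}e^{-2i\lambda(x'-x'')}(V-\beta^2)\,dx'' .
\]
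Let $x\leq x_0$ and $|n|\leq2te^{\kappa(x_0-x)}$. For $x'\leq x$ we have $|V(x')|\leq C\delta(1+\gamma)^2e^{\kappa(x'-x)}$. For small $\delta$ the right side of the integral equation is therefore a contraction on the set of functions with $|\beta(x')|\leq\delta^{1/2}(1+\gamma)e^{\kappa(x'-x)}$. Since $b=\exp\int\beta$, we get
\begin{equation}\label{bb}
e^{-CR}\leq|b(x)|\leq e^{CR},\qquad|\beta(x)|\leq|\lambda|/2\qquad\text{for }x\leq x_0,\ |n|\leq2te^{\kappa(x_0-x)} .
\end{equation}

\emph{Step 2: the polynomial.} We have $w(u,e^{i\lambda x}b)=-2i\lambda$, so
\begin{equation}\label{ratio}
\bigl(e^{-2i\lambda x}Y/b\bigr)'=-2i\lambda\,e^{-2i\lambda x}b^{-2}.
\end{equation}
Put $H(n)=(Y/b)(x_0)$, and let $[n^j]$ denote the Taylor coefficient of order $j$ at $n=0$. Since $Y_l$ has degree at most $l$ in $n$, we have $[n^j](Y/b)=\cO(y^j)$ as $x\to-\infty$. So for $j\kappa\geq2\gamma+\kappa$ we can integrate this coefficient of \eqref{ratio} from $-\infty$:
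\[
[n^j]H=-2i\lambda\int_{-\infty}^{x_0}e^{2i\lambda(x_0-x)}\,[n^j]b^{-2}\,dx .
\]
By \eqref{bb} and Cauchy's estimate, $|[n^j]b^{-2}|\leq e^{CR}(2t)^{-j}e^{-j\kappa(x_0-x)}$. Hence $|[n^j]H|\leq e^{CR}(2t)^{-j}$. So on $|n|\leq t$ the function $H$ differs by at most $e^{CR}$ from a polynomial of degree at most $q=\lceil2\gamma/\kappa\rceil+1=\cO(R)$.

As $C_2$ is large, $S$ contains $q+1$ points with gaps at least $ct/(q+1)$. On $|n|\leq t$, the Lagrange basis polynomials for these points are bounded by $(C(q+1))^q/(j!\,(q-j)!)\leq e^{CR}$, $0\leq j\leq q$. Therefore
\begin{equation}\label{lag}
\sup_{|n|\leq t}|H|\leq e^{CR}\bigl(1+\max_S|H|\bigr).
\end{equation}

\emph{Step 3: the boundary values.} At $x_0$, by \eqref{ratio},
\begin{equation}\label{data}
e^{i\lambda x_0}(u,u')=Hb\,(1,\,i\lambda+\beta)-(0,\,2i\lambda/b).
\end{equation}
So $\|Y\|_X\leq e^{CR}(1+|H|)$ for $|n|\leq t$. It remains to bound $H$ on $S$.

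For $n\in S$ let $\chi$ be the solution with $\chi(X)=1$ and $\chi'(X)=\rho_n$. By \eqref{flux}, $\mathcal E(\chi)\leq0$ at $x_0$. Put $\Delta=(i\lambda+\beta)\chi-\chi'$ at $x_0$. Then $\Re(\overline{i\lambda\chi}\,\Delta)\geq|\lambda\chi|^2/2$. It follows that $|\lambda\chi|\leq2|\Delta|$ and $|\chi'|\leq4|\Delta|$ there. Since $\|\chi\|_{x_0}\geq e^{-CR}$, this also gives $|\Delta|\geq e^{-CR}$. By \eqref{data},
\[
e^{i\lambda x_0}w(u,\chi)=Hb\,\Delta-2i\lambda\chi/b .
\]
Hence $|H|\leq e^{CR}(1+|e^{i\lambda X}w(u,\chi)|)$. Finally $e^{i\lambda X}w(u,\chi)=Y'(X)-(i\lambda+\rho_n)Y(X)$.
\end{proof}

Let $\Phi$ map the unit disc conformally onto $\Omega$, with $\Phi(0)=i$, and put $\Omega_s=\Phi(\{|z|\leq s\})$. Fix $s_*\leq1/4$ with $\Omega_{s_*}\subset\{|\arg\lambda-\pi/2|\leq\pi/8\}$. Fix $s_0\in[1/2,1)$ with $\Omega'\subset\Omega_{s_0}$, and put $\bar s=(1+s_0)/2$. For $s_0\leq s\leq\bar s$ define
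\[
T(s,t)=1+R^{-1}\log^+\max\|Z\|_{X(t)} ,
\]
where the maximum is over $\lambda\in R\Omega_s$, $|n|\leq t$, and both ends. This number is finite. We claim that
\begin{equation}\label{doub}
|T(s,2t)-T(s,t)|\leq C .
\end{equation}
The bound $T(s,t)\leq T(s,2t)+C$ is Lemma \ref{LEl}(a). For the other bound, use Lemma \ref{LEl}(a) and apply Lemma \ref{LEx} at the scale $2t$, with $S=\mathbb Z\cap[0,t]$ and $\rho_n=0$. Here and below, exceptional $\lambda$ are covered by continuity, and those with $\gamma\leq0$ by Lemma \ref{LEl}(a).

\subsection{Comparison with the exponential potential}

Let $t/2\leq n\leq t$, $\lambda\in R\Omega$ and $K=t/R$. Let $\chi$ be the solution with $\chi'=-n\alpha\chi$ at $X_+$, and put $\rho=\chi'/\chi$. By Lemma \ref{LEl}(b), $|\rho+n\alpha|\leq n\alpha/2$ on $[X_-,X_+]$. We normalize $\chi(X_-)=1$; then $\|\chi\|_{X_+}\leq Ce^{-cn}$. The function
\[
G(\lambda)=Z'(X)-(i\lambda+\rho(X))Z(X)=\Pi\,e^{i\lambda X}w(u,\chi)
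\]
is holomorphic in $R\Omega$, and $|G|\leq CR\|Z\|_X$.

The model is $\alpha^\circ=A(0)y$ with $W^\circ=0$, on the whole line. Put $\mu=-i\lambda/\kappa$ and $\varsigma=2n\alpha^\circ/\kappa$. The model equation is solved by Whittaker functions:
\[
Y^\circ=\varsigma^{-1/2-\mu}M_{-\eps/2,\mu}(\varsigma),\qquad\chi^\circ=\varsigma^{-1/2}W_{-\eps/2,\mu}(\varsigma).
\]
We take $C_1$ so large that \eqref{forb} also holds for the model on $[X,\infty)$. As $x\to\infty$ we have $\rho^\circ:=(\chi^\circ)'/\chi^\circ\sim-n\alpha^\circ$. So $|\rho^\circ+n\alpha^\circ|\leq n\alpha^\circ/2$ on $[X,\infty)$. We define $G^\circ$ from $Z^\circ$ and $\rho^\circ$ in the same way as $G$.

\begin{lemma}\label{LMod}
\begin{enumerate}
\item[(a)] If $k_j$ is exceptional, the polynomial $c_j(n)$ has degree exactly $j$.
\item[(b)] $\bigl|\log|G^\circ|\bigr|\leq CR$ on $R\Omega_{\bar s}$.
\item[(c)] If $K$ is large, then $\bigl|\log|G/G^\circ|\bigr|\leq CR/K^2$ on $R\Omega_{s_*}$.
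\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[13.14.26]{DLMF}, the Wronskian $w(u^\circ,\chi^\circ)$ is a zero-free entire function of $\lambda$ times
\[
\frac{\Gamma(1+2\mu)}{\Gamma(\frac12+\mu+\frac\eps2)}=\frac{4^\mu}{\sqrt\pi}\,\Gamma(\nu)\times\begin{cases}1,&\eps=0,1,\\ \mu,&\eps=-1.\end{cases}
\]
As $\chi^\circ$ is entire in $\lambda$, the function $Y^\circ$ has a pole at every exceptional point. By \eqref{rec}, $c_j^\circ(n)$ is a constant times $n^j$, and it is the part of $c_j(n)$ of degree $j$. This proves (a).

The same formula shows that $G^\circ$ has no zeros in $R\Omega$. By Lemma \ref{LEl}(d), $|G^\circ|\leq e^{CR}$ there. On $R\Omega_{s_*}$ we write $G^\circ=Z^\circ(X)(\sigma^\circ-\rho^\circ)(X)$, where $\Re(\sigma^\circ-\rho^\circ)\geq cR$. Lemma \ref{LEl}(c) with $\widetilde V=0$ then gives $|G^\circ|\geq e^{-CR}$ on this set. Now (b) follows from Harnack's inequality.

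For (c), note that $|V-V^\circ|\leq Cy^2(R^2+n^2y^2)$ for $x\leq0$, and that $y_X:=e^{\kappa X}=C_1/K$. By Lemma \ref{LEl}(c), both $\sigma-\sigma^\circ$ and $\log(Y/Y^\circ)$ are $\cO(R/K^2)$ at $X$. On $[X,0]$ we have
\[
(\rho-\rho^\circ)'=-(\rho+\rho^\circ)(\rho-\rho^\circ)+V-V^\circ,\qquad-\Re(\rho+\rho^\circ)\geq cny .
\]
Integrating from $0$ to $X$ gives
\[
|\rho-\rho^\circ|(X)\leq Cne^{-cn}+C\int_{y_X}^\infty e^{-cn(y-y_X)}n^2y^3\,dy\leq CR/K^2 .
\]
Since $G=Z(X)(\sigma-\rho)(X)$, this proves (c).
\end{proof}

\subsection{Proof of the main estimate}

\begin{lemma}\label{LPot}
Let $1/2\leq s\leq1$, $0<\eta\leq1/8$ and $0<q\leq M$. Let $f$ be holomorphic near $\{|z|\leq s\}$, with $|f|\leq e^M$ there and at most $q$ zeros in the interior. Suppose that $\bigl|\log|f|\bigr|\leq q$ for $|z|\leq s_*$. Then $f=\mathcal Be^h$, where $\mathcal B$ is the Blaschke product of the zeros, and
\[
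|\Re h|\leq C\eta^{-1}M\,(q/M)^{c\eta}\qquad\text{for }|z|\leq s-\eta .
\]
Moreover, $|\mathcal B|\geq(c\eta)^q$ on some circle $|z|=s'$ with $s-2\eta\leq s'\leq s-\eta$.
\end{lemma}

\begin{proof}
By the maximum principle, $\Re h\leq M$. The zeros lie outside $|z|\leq s_*$, so $|\Re h|\leq Cq$ for $|z|\leq s_*/2$. We may subtract $i\Im h(0)$ from $h$. The Borel-Carath\'eodory inequality then gives $|h|\leq CM/\eta$ for $|z|\leq s-\eta/2$, and $|h|\leq Cq$ for $|z|\leq s_*/4$. The three circles theorem gives the first claim.

The Blaschke factor of a zero $z_j$ has modulus at least $\bigl||z|-|z_j|\bigr|/2$. The average of the logarithm of this bound over $s-2\eta\leq|z|\leq s-\eta$ is at least $\log(c\eta)$. Summing over the zeros gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PMain}]
Let $s_0\leq s<s+3\eta\leq\bar s$ and put $T=T(s+3\eta,t_0)$. We shall prove that
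\begin{equation}\label{key}
T(s,t_0)\leq C\eta^{-2}\,T^{1/2}.
\end{equation}
Let $L$ be the least power of $2$ with $L\geq(T/\eta)^{C_3/\eta}$, where $C_3$ is a large constant. Put $t=Lt_0$, so that $K=t/R\geq L$. By \eqref{doub},
\[
T(s+3\eta,t)\leq T':=T+C\log L .
\]
We have $T/\eta\geq2$ and $T'\leq CC_3(T/\eta)^2$. So by choosing $C_3$ large we can make $T'\eta^{-1}L^{-c\eta}$ as small as we wish, for any given $c>0$, uniformly in $T$ and $\eta$.

\emph{Step 1: harmonics with few zeros.} There are $\cO(R)$ exceptional points in $R\Omega$. By Lemma \ref{LMod}(a), each gives a false zero for $\cO(R)$ values of $n$. Each value in $[t/2,t]$ occurs $\cO(t^{d-1})$ times in $\cN$. So, averaged over the terms of $\cN$ in $[t/2,t]$, the number of zeros of $J(\cdot,n)$ in $R\Omega$ is at most
\[
Ct^{-d}\bigl(mR^{d+1}+R^2t^{d-1}\bigr)\leq CR/L .
\]
At least half of these terms have at most twice the average number. From them we choose a set $S$ as in Lemma \ref{LEx}. Fix $n\in S$.

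\emph{Step 2: factorization.} Let $\zeta$ be the analogue of $\chi$ for the right end. Thus $\zeta'=n\alpha\zeta$ at $X_-$, $\zeta(X_+)=1$, and $\|\zeta\|_{X_-}\leq Ce^{-cn}$. Put $U^\mp=\Pi^\mp e^{\pm i\lambda X_\mp}u^\mp$. Then $G^-=w(U^-,\chi)$ and $G^+=-w(U^+,\zeta)$. The Pl\"ucker identity gives
\[
\widetilde J:=w(U^+,U^-)\,w(\chi,\zeta)=G^-G^++E,\qquad E=w(U^-,\zeta)\,w(U^+,\chi).
\]
At $X_-$ we have $\Re(\chi'/\chi)<0<\zeta'/\zeta$, so $w(\chi,\zeta)\neq0$. Hence $\widetilde J$ and $J$ have the same zeros in $R\Omega$. Evaluating the two factors of $E$ at $X_-$ and at $X_+$, we get
\begin{equation}\label{EE}
|E|\leq e^{CRT'-cKR}\leq e^{-cKR/2}\qquad\text{on }R\Omega_{s+3\eta}.
\end{equation}

\emph{Step 3: each factor is bounded.} Put $f=\widetilde J/(G^{\circ-}G^{\circ+})$, viewed as a function of $z$ through $\lambda=R\Phi(z)$. By Lemma \ref{LMod} and \eqref{EE}, we have $|f|\leq e^{CRT'}$ for $|z|\leq s+3\eta$, and $\bigl|\log|f|\bigr|\leq CR/L$ for $|z|\leq s_*$. By Step 1, Lemma \ref{LPot} applies with $M=CRT'$ and $q=CR/L$. By the choice of $L$ it gives $|\Re h|\leq R$ for $|z|\leq s+2\eta$. It also gives $|\mathcal B|\geq e^{-R}$ on a circle of radius $s'\in[s+\eta,s+2\eta]$.

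On this circle $|\widetilde J|\geq e^{-CR}>|E|$. By Rouch\'e's theorem, $G^-G^+$ has at most $CR/L$ zeros inside it. So Lemma \ref{LPot} applies to each of the functions $G^\mp/G^{\circ\mp}$ on $|z|\leq s'$, with $M$ and $q$ as before. Since $|\mathcal B|\leq1$, we obtain
\[
|G^\mp|\leq e^R|G^{\circ\mp}|\leq e^{CR}\qquad\text{on }R\Omega_s,\text{ for all }n\in S .
\]

\emph{Step 4: back to the scale $t_0$.} Let $\gamma\geq0$. At $X_+$ we have $\mathcal E(\chi)=-\gamma n\alpha|\chi|^2\leq0$. By \eqref{flux}, $\rho_n=\rho(X)$ satisfies the hypothesis of Lemma \ref{LEx}, and the same is true at the right end. That lemma gives $T(s,t)\leq C$. By \eqref{doub},
\[
T(s,t_0)\leq C\log L\leq C\eta^{-1}\log(T/\eta),
\]
which implies \eqref{key}.

Finally put $s_j=\bar s-2^{-j}(\bar s-s_0)$ and $T_j=T(s_j,t_0)$. By \eqref{key}, $T_j\leq C4^jT_{j+1}^{1/2}$. Hence
\[
\log T_0\leq\sum_{j\geq0}2^{-j}\log(C4^j)+2^{-l}\log T(\bar s,t_0)\qquad\text{for every }l .
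\]
The number $T(\bar s,t_0)$ is finite, so letting $l\to\infty$ gives $T_0\leq C$.
\end{proof}

\section{Application to the regularity of the metric}\label{SReg}

We prove parts (ii) and (iii) of Theorem \ref{ThP}, and the necessity in (i). The functions $\alpha^2$ and $W$ are linear combinations of the potentials $V$ with $n=-1,0,1$. So we fix one of these values and study $V$ at the left end. Note that $Y(x,-\bar\lambda)=\overline{Y(x,\lambda)}$.

\subsection{The Marchenko equation}

Fix $x_1$ very negative, and put $\Delta(\lambda)=2i\lambda Y(x_1,-\lambda)+Y'(x_1,-\lambda)$. In the region $\gamma\geq0$, $|\lambda|\geq\kappa/4$, the Volterra equation shows that $\Delta\neq0$ and $\Delta/(2i\lambda)=1+\cO(1/|\lambda|)$. Let $\psi$ be the solution with the same Cauchy data at $x_1$ as $e^{-i\lambda x}$. The Volterra equation on $[x,x_1]$ gives $e^{i\lambda x}\psi=1+\cO(1/|\lambda|)$ in the same region, for $x\leq x_1$.

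We expand $u$ in the basis $\psi$, $e^{i\lambda x}Y(x,-\lambda)$. Computing Wronskians at $x_1$ gives
\begin{equation}\label{jump}
Y(x,\lambda)=h(x,\lambda)+\mathcal R(\lambda)e^{2i\lambda x}Y(x,-\lambda),\qquad\mathcal R(\lambda)=\frac{e^{-2i\lambda x_1}Y'(x_1,\lambda)}{\Delta(\lambda)} .
\end{equation}
Here $h=2i\lambda e^{i\lambda x}\psi/\Delta$ is holomorphic in that region, and $h=1+\cO(1/|\lambda|)$.

Assume that $N_\theta(R)=\cO(R^{d+1})$. Apply Proposition \ref{PMain} with
\[
\Omega=\{1/2<|\lambda|<2,\ -\theta<\arg\lambda<3\pi/4\}.
\]
Then $m$ and $X(t_0)$ stay bounded. Fix $0<a<\tan\theta$, and let $\mathcal C$ be the contour $k=\xi-i(\kappa/4+a|\xi|)$, $\xi\in\R$. The proposition gives $|\mathcal R(k)|\leq e^{C|k|}$ for large $k$ between $\mathcal C$ and the real axis.

If $-x$ is large, \eqref{jump} shows that $k(Y(x,k)-1)$ is bounded on $\mathcal C$. It is also bounded for $\Im k\geq0$, and it is of exponential type in between. By the Phragm\'en-Lindel\"of principle it is bounded above $\mathcal C$. We apply Cauchy's formula to $Y-1$. The term $h-1$ contributes nothing, as one sees by closing the contour downwards. So for $\lambda$ above $\mathcal C$,
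\begin{equation}\label{Mar}
Y(x,\lambda)=1+\frac1{2\pi i}\int_{\mathcal C}\frac{\mathcal R(k)\,e^{2ikx}\,Y(x,-k)}{k-\lambda}\,dk .
\end{equation}

\begin{proof}[Proof of (ii)]
Take $\lambda=-k'$ with $k'\in\mathcal C$; then $|k+k'|\geq\kappa/2$. So \eqref{Mar} is a linear equation $f=1+\mathcal K_xf$ for the bounded continuous function $f(k)=Y(x,-k)$ on $\mathcal C$. For complex $x$ with $\Re x<0$ and $|\Im x|\leq a|\Re x|/2$, we have
\[
|e^{2ikx}|\leq e^{(\kappa/2+a|\xi|)\Re x}.
\]
Hence, for $\Re x<-C$ in this cone, $\mathcal K_x$ is holomorphic in $x$ and has norm $\cO(e^{\kappa\Re x/2})$. By the Neumann series, $Y(x,i\kappa/4)$ extends holomorphically to the cone and equals $1+\cO(e^{\kappa\Re x/2})$. Since $V=(Y''-2i\lambda Y')/Y$, Cauchy's estimates give the claim in a smaller cone.
\end{proof}

\subsection{Analyticity at the horizon}

We now apply Proposition \ref{PMain} with
\[
\Omega=\{1/2<|\lambda|<2,\ -\pi<\arg\lambda<3\pi/4\},\qquad\Omega'=\{|\lambda|=1,\ \Re\lambda\geq0\}.
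\]
Let $k_j$ be exceptional, and take $R=|k_j|$ and $X=X(t_0)$. Then $e^{\kappa X}\asymp m^{-1/d}$. By \eqref{res},
\[
Z(X,k_j)=\Pi'(k_j)\,c_j\,e^{j\kappa X}\,Y(X,-k_j),\qquad Y(X,-k_j)=1+\cO(1/R).
\]
Therefore
\begin{equation}\label{cj}
|c_j|^{1/j}\leq C\Bigl(1+\frac{N(j\kappa)}{j^{d+1}}\Bigr)^{1/d}.
\end{equation}
Finitely many small $j$ are absorbed in $C$, and $c_j=0$ if $k_j$ is not exceptional.

Consider the following system for a bounded sequence $(f_l)_{l\geq1}$:
\begin{equation}\label{disc}
f_l=1-\sum_{j\geq1}\frac{c_j\,y^j}{k_l+k_j}\,f_j .
\end{equation}
Suppose $|c_j|\leq M^j$ for all $j$. Then for complex $|y|\leq c/M$ the system has a unique solution, given by a Neumann series. It is holomorphic in $y$, and $|f_l-1|\leq1/2$.

\begin{proof}[Proof of the necessity in (i)]
Let $N(R)=\cO(R^{d+1})$. Then $|c_j|\leq M^j$ for some $M$, by \eqref{cj}. The main estimate gives $|\mathcal R(k)|\leq e^{C|k|}$ for large $k$ in the lower half-plane at distance at least $\kappa/8$ from the poles. By \eqref{res} and \eqref{jump}, the residue of $\mathcal R$ at $k_j$ is $c_j$. Below $\mathcal C$ we have $-\Im k\geq c|k|$. So for large $-x$ we can push the contour in \eqref{Mar} down to infinity, and we get
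\begin{equation}\label{ML}
Y(x,\lambda)=1+\sum_{j\geq1}\frac{c_j\,y^j\,Y(x,-k_j)}{\lambda-k_j}.
\end{equation}
Thus $f_l=Y(x,-k_l)$ solves \eqref{disc}. Hence $f_1$ is analytic at $y=0$, and so is
\begin{equation}\label{Vf}
V=(f_1''+\kappa f_1')/f_1,\qquad{}'=\kappa y\,\partial_y .
\end{equation}
So $A(y^2)^2$ and $B(y^2)$ equal their Taylor series, which are even in $y$. As $A(0)>0$, both $A$ and $B$ are analytic at $0$.
\end{proof}

\begin{proof}[Proof of (iii)]
For any smooth $V$, the identity \eqref{ML} holds between formal power series in $y$. Indeed, by \eqref{res}, it is the partial fraction decomposition of the rational functions $Y_j(\lambda)$. So the Taylor series of $f_l=Y(x,-k_l)$ solve \eqref{disc} formally. This determines them recursively, and the terms up to order $p$ involve only $c_1,\dots,c_p$.

Replace $c_j$ by $0$ for $j>p$, and put $M=1+\max_{j\leq p}|c_j|^{1/j}$. The modified system has a holomorphic solution in $|y|\leq c/M$. Through \eqref{Vf} it defines a function bounded by $C$ in $|y|\leq c/(2M)$, with the same Taylor coefficients as $V$ up to order $p$. Hence $|V_p|\leq(CM)^p$. Take $p=2j+2$ and use \eqref{cj}.
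\end{proof}

\section{Application to the number of resonances}\label{SCount}

\subsection{Upper bound for analytic ends}

We prove the sufficiency in Theorem \ref{ThP}(i). Choose $y_1>0$ such that, at both ends, $A(y^2)$ and $B(y^2)$ are holomorphic for $|y|\leq4y_1$, with $|A/A(0)-1|\leq1/10$. Let $C_4$ be a large constant, and put $C_5=C_4/y_1$.

\emph{Harmonics with $n\leq C_5R$.} Lemma \ref{LEl}(d), and Gronwall's inequality on a fixed interval, give $|J|\leq e^{CR}$ for $|\lambda|\leq4R$. At $\lambda=iR$ we have $|J|=|Z^-Z^+(\sigma^-+\sigma^+)|$, evaluated at $x=0$. Lemma \ref{LEl}(c) with $\widetilde V=0$ shows that this is at least $e^{-CR}$. By Jensen's formula centred at $iR$, the function $J$ has $\cO(R)$ zeros with $|\lambda|\leq R$. These harmonics therefore contribute $\cO(R^{d+1})$ to $N(R)$.

\emph{Harmonics with $n>C_5R$.} We show that they have no resonances with $0<|\lambda|\leq R$. Put $y_0=C_4R/n\leq y_1$, and first let $\lambda$ be non-exceptional. If $\eps\neq0$, let $\mathbf Y=(v,z)$ be as in \eqref{vz}. If $\eps=0$, let $v=Y$ and $z=Y'/(n\alpha)$. In both cases $v$ is even and $z$ is odd in $y$, both are holomorphic for $|y|\leq y_0$, and
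\[
\frac{d\mathbf Y}{dy}=\frac{nA}\kappa\,\sigma_1\mathbf Y+\frac1y\,\mathcal M\mathbf Y,\qquad\|\mathcal M\|\leq CR .
\]
Follow the polygon from $-y_0$ through $iy_0$ to $y_0$, with arc length $\tau$. Its tangent is $e^{\pm i\pi/4}$, and $|y|\geq y_0/\sqrt2$ on it. Put $\omega=nA(0)/\kappa$. If $C_4$ is large, then $\|\mathcal M/y\|\leq\omega/10$ on the polygon, and its length exceeds $1/\omega$. So
\[
\frac d{d\tau}\Re(v\bar z)\geq\frac\omega2|\mathbf Y|^2,\qquad\Bigl|\frac{d\mathbf Y}{d\tau}\Bigr|\leq2\omega|\mathbf Y| .
\]
By parity, $\Re(v\bar z)$ takes opposite values at $\pm y_0$. Integrating, we find
\[
\Re(v\bar z)\geq|\mathbf Y|^2/20\qquad\text{at }y=y_0 .
\]
This is a closed condition on the line spanned by $\mathbf Y$. It therefore also holds for the limiting line at exceptional points.

Let $x_-$ be the point where $y=y_0$, and let $x_+$ be the corresponding point at the right end. On $[x_-,x_+]$ we have $n\alpha\geq cC_4R$. For $\eps\neq0$ consider the quantity $\Re(f_1\bar f_2)$ for solutions of \eqref{sys}. For $\eps=0$ consider $\Re(\bar uu')$. Both are non-decreasing on this interval, since
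\[
\Re(f_1\bar f_2)'\geq(n\alpha-|\lambda|)(|f_1|^2+|f_2|^2),\qquad\Re(\bar uu')'=|u'|^2+\Re(V-\lambda^2)|u|^2 .
\]
For the left outgoing solution the quantity is positive at $x_-$; when $\eps=0$ this follows from $u'=e^{-i\lambda x}(n\alpha z-i\lambda v)$. For the right outgoing solution it is negative at $x_+$, by reflection; for \eqref{sys} the reflection is $(f_1,f_2)(x)\mapsto(f_2,-f_1)(-x)$. So the two solutions are independent, and $\lambda$ is not a resonance. This completes the proof of (i).\qed

\subsection{Lower bound for all smooth ends}

We prove Theorem \ref{ThP}(iv). Let $n$ satisfy $R/8\leq n\max\alpha\leq R/4$, and put $a(\lambda)=w(u^-,u^+)/(2i\lambda)$. For real $\lambda\neq0$ we have $|a|\geq1$. Moreover, the transfer matrix of \eqref{plane} between plane waves at $-\infty$ and $+\infty$ has norm between $|a|$ and $2|a|$. We need two estimates on the real axis.

First, let $R\leq\lambda\leq3R/2$. Then $\lambda^2-V\asymp R^2$. The derivative of $|f'|^2+(\lambda^2-V)|f|^2$ is $-V'|f|^2$, and $\int|V'|\,dx\leq CR^2$. Hence
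\begin{equation}\label{above}
1\leq|a(\lambda)|\leq C,\qquad R\leq\lambda\leq3R/2 .
\end{equation}

Second, let $\lambda=\delta R$ with $\delta$ small. Define $X_\mp$ as in Section \ref{SMain}, with $t=n$ and with $\lambda$ in place of $R$; the constant $C_1$ does not depend on $\delta$. By Lemma \ref{LEl}(b), some solution changes by a factor at least $e^{cR}$ across $[X_-,X_+]$. By \eqref{plane}, the transfer matrices across the two outer half-lines, and their inverses, have norm at most $e^{C\delta R}$. Here $c$ and $C$ are independent of $\delta$. So we can fix $\delta$ such that, for large $R$,
\begin{equation}\label{below}
|a(\delta R)|\geq e^{cR/2}.
\end{equation}

Suppose that (iv) fails. Then $N_\theta(4R)=o(R^{d+1})$ along a sequence $R\to\infty$. Put
\[
\Omega=\{\delta/4<|\lambda|<4,\ -\theta<\arg\lambda<3\pi/4\}.
\]
Let $\mathcal U$ be a thin open rectangle around the segment $[\delta/2,2]$, with closure in $\Omega\cap\{\Re\lambda>0\}$. Along the sequence we have $m\leq2$. So Proposition \ref{PMain}, with $C_2\geq1/\max\alpha$, gives $|a|\leq e^{CR}$ on $R\,\mathcal U$. By (H2) we can choose $n\in\cN$ in our range such that $a$ has $o(R)$ zeros in $R\,\mathcal U$.

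On $\mathcal U$ write $\log|a(R\,\cdot)|=R\,h_R-g_R$. Here $g_R\geq0$ is the sum of the Green functions of $\mathcal U$ with poles at the zeros, and $h_R$ is harmonic, with $h_R\leq C$. The integral of $g_R$ over $[1,3/2]$ is $o(R)$. So by \eqref{above}, $h_R\geq0$ on this segment and its integral there tends to $0$.

By Harnack's inequality, a subsequence of $h_R$ converges locally uniformly to a harmonic function $h$. It vanishes on $[1,3/2]$, and hence on $\mathcal U\cap\R$, by real analyticity. But \eqref{below} gives $h(\delta)\geq c/2$. This contradiction proves (iv), and completes the proofs of Theorems \ref{ThP} and \ref{ThBH}.\qed

\end{document}
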